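\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\title{The convex distance inequality under the spectral Dobrushin condition, with the optimal constant for two-valued variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider random variables whose Dobrushin interdependence matrix $A$ has spectral radius $r(A)<1$. We show that, with no further assumption, they satisfy Talagrand's convex distance inequality with constant $(1-r(A))/14$. For two-valued variables we obtain $(1-r(A))/4$, which is optimal for every value of $r(A)$. For arbitrary variables with $\|A\|_1<1$ we obtain $(1-\|A\|_1)/(4+\frac23\|A\|_1)$. Paulin (2014) proved the inequality with constant $(1-\|A\|_1)/26.1$, assuming both $\|A\|_1<1$ and $\|A\|_\infty\le1$. We also extend and sharpen his bounds for self-bounding functions. The proofs rest on logarithmic Sobolev inequalities for functions with a small Lipschitz constant.
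\end{abstract}

\section{Introduction}
Talagrand \cite{Tal} proved that every product measure $\mu$ satisfies
\begin{equation}\label{CD}
\mu(S)\,\E\big[e^{c\,d_T(X,S)^2}\big]\le1\qquad\text{for all Borel sets }S
\end{equation}
with $c=1/4$, where $X\sim\mu$ and $d_T$ is the convex distance. The inequality is dimension-free, and it asks nothing of the laws of the coordinates. One would like to keep both features when the coordinates are weakly dependent.

Samson \cite{Sam} did this for a class of processes that includes contracting Markov chains. For measures described by a Dobrushin interdependence matrix $A$, Paulin \cite{Pau} obtained $c=(1-\|A\|_1)/26.1$ when $\|A\|_1<1$ and $\|A\|_\infty\le1$. As far as we know, this is still the best result that involves $A$ alone.

A second line of work goes through entropy. Marton \cite{Mar} proved approximate tensorisation of entropy when $\|A\|_2<1$. Inequalities of this kind yield convex concentration, bounds for self-bounding functions and convex distance inequalities (see \cite{AKPS} and \cite{SS}). However, her constant blows up as the smallest conditional probability of a coordinate tends to zero. The isoperimetric inequalities of \cite{CCZ} also need a lower bound on these probabilities. In contrast, Wu \cite{Wu} showed that the Poincar\'e inequality holds with gap $1-r(A)$, where $r(A)$ is the spectral radius, with no further assumption.

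We prove \eqref{CD} in the whole range $r(A)<1$. This contains each of the conditions $\|A\|_1<1$, $\|A\|_2<1$ and $\|A\|_\infty<1$. We show that no constant larger than $(1-r(A))/4$ is possible, and we attain this constant for two-valued variables. For general variables we come within a factor $7/2$ of it. In terms of $\|A\|_1$ we come within a factor $7/6$ of the best possible constant. We do not know whether $(1-r(A))/4$ is valid for all state spaces.

The Dobrushin condition does not imply approximate tensorisation with a constant depending only on $A$ (Remark \ref{noAT}). Our approach is to prove entropy inequalities only for functions with a small Lipschitz constant, which is enough for \eqref{CD}. Restrictions of this type go back to Bobkov and Ledoux \cite{BL}; see also Section 4 of \cite{Oll}. The passage to \eqref{CD} is a variant of the Hamilton--Jacobi method of \cite{BGL}, \cite{GRS} and \cite{Shu}. Two of our three entropy inequalities use an idea of M\"unch \cite{Mun}, developed in \cite{CMS} and \cite{CS}: one controls entropy by estimating the Lipschitz constant in the Euler--Lagrange equation. Those papers assume non-negative sectional curvature, which we do not have. The third inequality uses a Bakry--\'Emery type argument with weighted update rates. Its two-coordinate estimate is close in spirit to the pairwise spectral influences of \cite{LO}, and its Lyapunov function to the covariance estimate of \cite{Men}.

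Section \ref{sPre} fixes the notation. The results are stated in Section \ref{sMain} and applied in Section \ref{sApp}. Section \ref{sLem} collects auxiliary lemmas, and Section \ref{sProofs} contains the main proofs.

\section{Preliminaries}\label{sPre}
Let $X=(X_1,\dots,X_n)$ have law $\mu$ on a product $\Lambda=\Lambda_1\times\dots\times\Lambda_n$ of Polish spaces. Functions are assumed measurable, and we write $\E f$ for $\E f(X)$. We write $x\sim_i y$ if $x$ and $y$ agree outside coordinate $i$. The classes of this relation are the \emph{$i$-fibres}. The point $x^{i,z}$ is $x$ with its $i$th coordinate replaced by $z$.

Fix versions $\mu_i(\cdot|x_{-i})$ of the conditional laws of $X_i$ given the other coordinates, defined for every $x$. Put
\[
E_if(x)=\int f(x^{i,z})\,\mu_i(dz|x_{-i}),\qquad D_if=f-E_if.
\]
Both operators are orthogonal projections in $L^2(\mu)$. For $f>0$, put
\[
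\Ent(f)=\E[f\log(f/\E f)],\qquad \Ent_i(f)=\E[f\log(f/E_if)].
\]

\begin{definition}
A non-negative matrix $A=(a_{ij})$ with zero diagonal is a \emph{Dobrushin interdependence matrix} for $\mu$ if
\[
d_{\mathrm{TV}}\big(\mu_i(\cdot|x_{-i}),\mu_i(\cdot|y_{-i})\big)\le\sum_j a_{ij}\II[x_j\ne y_j]\qquad\text{for all }i\text{ and all }x,y\in\Lambda.
\]
\end{definition}
We write $r(A)$ for its spectral radius, and $\|A\|_1=\max_j\sum_ia_{ij}$. With $\osc h=\sup h-\inf h$, the definition gives
\begin{equation}\label{TV}
\Big|\int h\,d\mu_j(\cdot|x_{-j})-\int h\,d\mu_j(\cdot|y_{-j})\Big|\le a_{jk}\osc h\qquad\text{if }x\sim_ky.
\end{equation}

\begin{definition}
A function $g$ is \emph{$\ell$-Lipschitz} if $|g(x)-g(y)|\le\ell$ whenever $x\sim_iy$ for some $i$. Functions $u_1,\dots,u_n:\Lambda\to[0,\ell]$ form an \emph{upper gradient} of $g$, bounded by $\ell$, if
\[
g(x)-g(y)\le u_i(x)\qquad\text{whenever }x\sim_iy.
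\]
A \emph{one-sided gradient} of $g$ is an upper gradient of $g$ or of $-g$.
\end{definition}
A function with such a gradient is $\ell$-Lipschitz, and hence bounded.

For $\alpha\in\R_+^n$ and non-empty $S\subset\Lambda$, let
\[
d_\alpha(x,S)=\min_{y\in S}\sum_i\alpha_i\II[x_i\ne y_i],\qquad d_T(x,S)=\sup_{\alpha\in\R_+^n,\ \|\alpha\|_2=1}d_\alpha(x,S).
\]
For Borel $S$ these functions are universally measurable.

\section{Main results}\label{sMain}
Throughout, $A$ is a Dobrushin interdependence matrix for $\mu$. We consider three settings, each with its own constants $\kappa$ and $\beta$.
\begin{center}
\begin{tabular}{clll}
(G) & $r(A)<1$ & $\kappa=1-r(A)$ & $\beta=13$\\
(C) & $\|A\|_1<1$ & $\kappa=1-\|A\|_1$ & $\beta=1$\\
(B) & $r(A)<1$ and every $\Lambda_i$ has two points & $\kappa=1-r(A)$ & $\beta=2$
\end{tabular}
\end{center}

\subsection{Entropy inequalities and self-bounding functions}
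\begin{theorem}\label{thmLS}
Let $g$ have a one-sided gradient $u$ bounded by $\ell$, where $0<\ell<2\kappa/\beta$. Then
\begin{align}
\Ent(e^g)&\le\frac1{2\kappa-13\ell}\sum_i\E\big[e^gu_i^2\big]&&\text{in setting (G)},\label{LSG}\\
\Ent(e^g)&\le\frac{2-\ell}{2\kappa-\ell}\sum_i\E\Big[e^g\frac{u_i^2}{2-u_i}\Big]&&\text{in setting (C)},\label{LSC}\\
\Ent(e^g)&\le\sum_i\E\Big[e^g\frac{u_i^2}{2(\kappa-u_i)}\Big]&&\text{in setting (B)}.\label{LSB}
\end{align}
In each setting, the right-hand side is at most $(2\kappa-\beta\ell)^{-1}\sum_i\E[e^gu_i^2]$.
\end{theorem}

\begin{remark}\label{noAT}
Give the points $(0,0),(0,1),(1,0),(1,1)$ masses proportional to $1,\varepsilon,\varepsilon,\varepsilon$, where $0<\varepsilon<1$. We may take $a_{12}=a_{21}=1/2$. The density $f$ of the point mass at $(1,1)$ has $\Ent_1(f)+\Ent_2(f)=2\log2$, while $\Ent(f)\to\infty$ as $\varepsilon\to0$. So the matrix $A$ alone does not control the constant in approximate tensorisation.
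\end{remark}

\begin{corollary}\label{corSB}
In any of the three settings, let $a,b\ge0$, and let $g$ have an upper gradient $\alpha$, bounded by $1$, with $\sum_i\alpha_i^2\le ag+b$. Put $v=a\E g+b$. Then for $t>0$,
\[
\PP(g(X)\ge\E g+t)\le\exp\Big(-\frac{\kappa t^2}{2v+(a+\beta)t}\Big),\qquad
\PP(g(X)\le\E g-t)\le\exp\Big(-\frac{\kappa t^2}{2v+\beta t}\Big).
\]
\end{corollary}

\begin{remark}
The corollary covers all $(a,b)$-self-bounding functions in the sense of \cite{BLM}, and not only the $*$-self-bounding subclass of \cite{Pau}. It also covers weakly $*$-self-bounding functions that are $1$-Lipschitz. For these, Corollary 3.2 of \cite{Pau} has $4v$ (upper tail) and $8v$ or $5v$ (lower tail) in place of $2v$. The upper tail bound given there also applies to functions that are not $1$-Lipschitz, which we do not treat.
\end{remark}

\subsection{The convex distance inequality}
The next theorem is our main result.
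\begin{theorem}\label{thmCD}
Inequality \eqref{CD} holds with
\[
c=\frac{1-r(A)}{14}\ \text{ in setting (G)},\qquad
c=\frac{1-\|A\|_1}{4+\frac23\|A\|_1}\ \text{ in setting (C)},\qquad
c=\frac{1-r(A)}4\ \text{ in setting (B)}.
\]
\end{theorem}
Since $r(A)\le\|A\|_1$, each of these constants is larger than the one in Theorem 3.3 of \cite{Pau}. For $A=0$, setting (C) gives Talagrand's constant.

\begin{proposition}\label{propOpt}
Let $0\le\rho<1$. Suppose that \eqref{CD} holds, with the same $c$, for all $n$ and all measures on $\{0,1\}^n$ having an interdependence matrix with $r(A)=\|A\|_1=\|A\|_\infty=\rho$. Then $c\le(1-\rho)/4$.
\end{proposition}
Enlarging the entries of an interdependence matrix gives another one. So the proposition also shows that no $c>0$ works for all measures with $r(A)=1$.

\begin{corollary}\label{corNU}
Let $c$ be as in Theorem \ref{thmCD}. Suppose that $g(x)-g(y)\le\sum_i\alpha_i(x)\II[x_i\ne y_i]$ for all $x,y$, where $\alpha_i\ge0$ and $\sum_i\alpha_i^2\le C$. Then every median $M$ of $g(X)$ satisfies
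\[
\PP(|g(X)-M|\ge t)\le4e^{-ct^2/C}\qquad(t\ge0).
\]
\end{corollary}
\begin{proof}
If $g(x)\ge m+t$, then $d_T(x,\{g\le m\})\ge t/\sqrt C$. Hence $\mu(g\le m)\,\mu(g\ge m+t)\le e^{-ct^2/C}$. Take $m=M$ and $m=M-t$.
\end{proof}

\section{Applications}\label{sApp}
\subsection{Travelling salesman tours and Steiner trees}
Sections 4.1 and 4.2 of \cite{Pau} treat these problems for random subsets of a finite point set, by inserting estimates for $\|A\|_1$ and $C$ into a version of Corollary \ref{corNU}. In setting (C) we have $c\ge\frac3{14}(1-\|A\|_1)$. With the same estimates, the constants $1671$ and $520000$ in the exponents there become $299$ and $91840$.

\subsection{Spin systems}
The Curie--Weiss and exponential random graph models of \cite{Pau} are two-valued, so setting (B) applies to them throughout the range $r(A)<1$.

As Hayes \cite{Hay} observed in the study of mixing times, $r(A)$ can be much smaller than $\|A\|_1$. Let $\mathcal G$ be a graph with maximum degree $\Delta\ge2$ and largest adjacency eigenvalue $\lambda_1$. For the hard-core model on $\mathcal G$ with fugacity $z$, we may take $a_{ij}=z/(1+z)$ on edges and $a_{ij}=0$ elsewhere. For uniform proper $q$-colourings with $q>\Delta$, we may take $a_{ij}=1/(q-\Delta)$ on edges. Theorem \ref{thmCD} gives, respectively,
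\[
c=\frac14\Big(1-\frac{z\lambda_1}{1+z}\Big)\qquad\text{and}\qquad c=\frac1{14}\Big(1-\frac{\lambda_1}{q-\Delta}\Big),
\]
whenever these numbers are positive. On a tree, $\lambda_1\le2\sqrt{\Delta-1}$. So $q>\Delta+2\sqrt{\Delta-1}$ colours suffice there, whereas the condition $\|A\|_1<1$ for this matrix requires $q>2\Delta$.

\section{Preliminary results}\label{sLem}
\subsection{Glauber dynamics with weighted rates}
Let $r(A)<\rho<1$. Normalising the vector $\sum_{m\ge0}\rho^{-m}(A^t)^m\II$, we obtain weights $w_j>0$ with
\begin{equation}\label{weights}
\sum_jw_j=1,\qquad\sum_jw_ja_{jk}\le\rho w_k\quad\text{for all }k.
\end{equation}
Put $P=\sum_jw_jE_j$ and $P_t=e^{t(P-I)}$.

\begin{lemma}\label{lemP}
\begin{enumerate}
\item For bounded $f$, both $P^mf$ and $P_tf$ converge uniformly to $\E f$.
\item If $\rho e^\ell\le1$, $f>0$ and $\log f$ is $\ell$-Lipschitz, then $\log P_tf$ is $\ell$-Lipschitz for all $t\ge0$.
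\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\sim_ky$, so that $E_kf(x)=E_kf(y)$. If $f$ is $\delta$-Lipschitz, then \eqref{TV} gives $|E_jf(x)-E_jf(y)|\le(1+a_{jk})\delta$ for $j\ne k$. Hence $|Pf(x)-Pf(y)|\le(1-(1-\rho)w_k)\delta$. Thus $P$ strictly contracts the Lipschitz constant and preserves the mean, which proves the first claim.

For the second claim, $f(x^{j,z})\le e^\ell f(y^{j,z})$ for all $z$, and $\osc_zf(x^{j,z})\le(e^\ell-1)f(x)$. So for $j\ne k$,
\[
E_jf(x)-e^\ell E_jf(y)\le a_{jk}(e^\ell-1)f(x).
\]
For $j=k$, the left-hand side equals $-(e^\ell-1)E_kf(x)\le-(e^\ell-1)e^{-\ell}f(x)$. By \eqref{weights},
\[
Pf(x)-e^\ell Pf(y)\le(e^\ell-1)f(x)\,w_k(\rho-e^{-\ell})\le0.
\]
Finally, $P_t$ is a mixture of powers of $P$.
\end{proof}

\subsection{Pairs of coordinates}
Let $\Gamma$ be the symmetric matrix with entries $\gamma_{jk}=\sqrt{a_{jk}a_{kj}}$. For every $m$, the Cauchy--Schwarz inequality applied to the sum over closed paths gives $\operatorname{tr}\Gamma^{2m}\le\operatorname{tr}A^{2m}\le n\,r(A)^{2m}$. Therefore
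\begin{equation}\label{Gamma}
\|\Gamma\|_2\le r(A).
\end{equation}

\begin{lemma}\label{lemTwo}
Suppose that there are only two coordinates, $j$ and $k$, and let $p$ be a bounded function of $x_k$. Then $\|D_jE_kp\|\le\gamma_{jk}\|D_kp\|$ in $L^2(\mu)$.
\end{lemma}
\begin{proof}
We may assume $\E p=0$. On functions of $x_k$, the operator $T=E_jE_k$ is self-adjoint and $0\le T\le I$. By \eqref{TV}, it multiplies oscillations by at most $\gamma_{jk}^2$. Thus $\|T^mp\|\le\gamma_{jk}^{2m}\osc p$ for all $m$, so the spectral measure of $p$ is supported in $[0,\gamma_{jk}^2]$. Consequently,
\[
\|D_jE_kp\|^2=\langle p,(T-T^2)p\rangle\le\gamma_{jk}^2\langle p,(I-T)p\rangle=\gamma_{jk}^2\|D_kp\|^2.\qedhere
\]
\end{proof}

\subsection{From entropy to the convex distance}
\begin{lemma}\label{lemHJ}
Let $0<\lambda\le\kappa$, and let $B:[0,\lambda/2]\to(0,\infty)$ be continuous with $\int_0^1B(s\lambda/2)\,ds\le1/\lambda$. Suppose that for every $\ell\in(0,\lambda/2]$, and every $g$ with a one-sided gradient $u$ bounded by $\ell$,
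\begin{equation}\label{hyp}
\Ent(e^g)\le\frac{B(\ell)}2\sum_i\E\Big[e^g\frac{u_i^2}{1-u_i/\kappa}\Big].
\end{equation}
Then \eqref{CD} holds with $c=\lambda/4$.
\end{lemma}
\begin{proof}
By inner regularity, we may assume that $S$ is compact and $\mu(S)>0$. For $s\in[-1,1]$ and $a\in[0,\lambda/2]$, put
\[
b(s)=\frac12\int_{-1}^sB(|t|\lambda/2)\,dt,\qquad U_s(a)=a\Big(1+\frac{a\,b(s)}{1-a/\kappa}\Big)^{-1}.
\]
Then $0\le U_s(a)\le a$ and $U_{-1}(a)=a$. Using $b(1)\le1/\lambda$ and $\lambda\le\kappa$, we also have
\begin{equation}\label{U}
U_1(a)\ge a-\frac{a^2}\lambda,\qquad\partial_sU_s(a)=-\frac{B(|s|\lambda/2)}2\cdot\frac{U_s(a)^2}{1-a/\kappa}.
\end{equation}
Define
\[
G_s(x)=\max_{\alpha\in[0,\lambda/2]^n}\Big\{d_\alpha(x,S)-\sum_i\big(\alpha_i-U_s(\alpha_i)\big)\Big\}.
\]
Let $\mathcal J(x)$ be the family of sets $J\subset\{1,\dots,n\}$ such that some point of $S$ agrees with $x$ outside $J$. Then $d_\alpha(x,S)=\min_{J\in\mathcal J(x)}\langle\alpha,\II_J\rangle$. The map $\mathcal J$ is Borel and takes finitely many values. We may therefore choose a maximiser $\alpha=\alpha(s,x)$ that depends on $x$ only through $\mathcal J(x)$.

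Let $x\sim_iy$, and let $\alpha'$ be $\alpha(s,x)$ with its $i$th entry set to zero. Then
\[
d_{\alpha'}(y,S)=d_{\alpha'}(x,S)\ge d_\alpha(x,S)-\alpha_i.
\]
Using $\alpha'$ in the definition of $G_s(y)$ gives $G_s(x)-G_s(y)\le U_s(\alpha_i)$. So $sG_s$ has the one-sided gradient $u_i=|s|U_s(\alpha_i)$. It is bounded by $|s|\lambda/2$ and satisfies $u_i\le\alpha_i$.

The functions $s\mapsto G_s(x)$ are Lipschitz, and there are finitely many of them. At almost every $s$ they are all differentiable, and then $\partial_sG_s=\sum_i(\partial_sU_s)(\alpha_i)$, because $\alpha$ is a maximiser. For such $s\ne0$, \eqref{hyp} and \eqref{U} give
\[
\Ent(e^{sG_s})\le-s^2\,\E\big[e^{sG_s}\partial_sG_s\big].
\]
The function $\Phi(s)=s^{-1}\log\E e^{sG_s}$ is locally Lipschitz away from $0$, and it extends continuously to $0$. Almost everywhere,
\[
\Phi'(s)=\frac{\Ent(e^{sG_s})+s^2\E[e^{sG_s}\partial_sG_s]}{s^2\,\E e^{sG_s}}\le0.
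\]
Since $G_{-1}=0$ on $S$, it follows that
\[
\log\E e^{G_1}=\Phi(1)\le\Phi(-1)=-\log\E e^{-G_{-1}}\le-\log\mu(S).
\]

It remains to bound $G_1$ from below. Let $p\in[0,1]^n$ be the point of least norm in the convex hull of $\{\II_J:J\in\mathcal J(x)\}$. Then $d_T(x,S)\le\|p\|_2$, and $\langle p,\II_J\rangle\ge\|p\|_2^2$ for all $J\in\mathcal J(x)$. Taking $\alpha=\lambda p/2$ and using \eqref{U}, we obtain
\[
G_1(x)\ge\frac\lambda2\|p\|_2^2-\frac\lambda4\|p\|_2^2\ge\frac\lambda4\,d_T(x,S)^2.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sProofs}
We prove Theorem \ref{thmLS} in the three settings, starting with the shortest argument, and then deduce the other results. A \emph{density} is a positive function with mean one.

\subsection{The case $\|A\|_1<1$}
\begin{proof}[Proof of \eqref{LSC}]
Put $K=1-\|A\|_1(e^\ell-1)/\ell$. Since $(e^\ell-1)/\ell\le(1-\ell/2)^{-1}$, we have $K\ge(2\kappa-\ell)/(2-\ell)>0$. We first show that
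\begin{equation}\label{AT}
K\Ent(f)\le\sum_j\Ent_j(f)\qquad\text{if $\log f$ is $\ell$-Lipschitz.}
\end{equation}
Fix $0<\theta<K$. For a density $f$, let
\[
\Psi(f)=\theta\Ent(f)-\sum_j\Ent_j(f)=\sum_j\E[f\log E_jf]-(n-\theta)\E[f\log f],
\]
and let $\mathcal Sf$ be the density proportional to $\prod_j(E_jf)^{1/(n-\theta)}$. By the Gibbs variational principle, $h=\mathcal Sf$ maximises
\[
\sum_j\E[h\log E_jf]-(n-\theta)\E[h\log h]
\]
over densities $h$. Moreover $\E[h\log E_jf]\le\E[h\log E_jh]$, since relative entropy is non-negative. Hence $\Psi(f)\le\Psi(\mathcal Sf)$.

Suppose that $\log f$ is $\delta$-Lipschitz with $\delta\le\ell$. If $x\sim_ky$ and $j\ne k$, then \eqref{TV} gives
\[
E_jf(x)\le e^\delta\int f(y^{j,z})\,\mu_j(dz|x_{-j})\le e^\delta\big(1+a_{jk}(e^\delta-1)\big)E_jf(y).
\]
Also $E_kf(x)=E_kf(y)$. So the Lipschitz constant of $\log\mathcal Sf$ is at most
\[
\frac{(n-1)\delta+\|A\|_1(e^\delta-1)}{n-\theta}\le\frac{n-K}{n-\theta}\,\delta.
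\]
Therefore $\mathcal S^mf\to1$ uniformly, and $\Psi(f)\le\Psi(1)=0$. Letting $\theta\uparrow K$ proves \eqref{AT}.

Now take $f=e^g$. On a fixed $j$-fibre, for every constant $m$,
\[
E_j[f\log(f/E_jf)]\le E_j\big[f\,(e^{m-g}-1-(m-g))\big].
\]
This is the inequality $t\log t-t+1\ge0$ at $t=e^{-m}E_jf$. Let $m$ be the infimum of $g$ on the fibre if $u$ is an upper gradient of $g$, and the supremum otherwise. Then $|m-g|\le u_j$. Since $e^t-1-t\le t^2/(2-|t|)$ for $|t|<2$, we get $\Ent_j(f)\le\E[fu_j^2/(2-u_j)]$. Together with \eqref{AT}, this proves \eqref{LSC}.
\end{proof}

\subsection{Two-valued variables}
\begin{proof}[Proof of \eqref{LSB}]
Fix $\rho$ with $r(A)<\rho<1-\ell$. Let $\Omega$ be the support of $\mu$, and let $x^j$ be $x$ with coordinate $j$ flipped. Call $\{x,x^j\}$ a \emph{$j$-edge} if both points lie in $\Omega$. The resulting graph is connected. Indeed, the indicator of a component is $P$-invariant on $\Omega$, and Lemma \ref{lemP} applies.

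Let $q_j(x)$ be the probability that $\mu_j(\cdot|x_{-j})$ gives to the flipped value. For $x\in\Omega$, we have $q_j(x)>0$ exactly when $x^j\in\Omega$. On a $j$-edge $\{x,y\}$,
\[
q_j(x)+q_j(y)=1,\qquad \omega(x,y):=\mu(x)q_j(x)=\mu(y)q_j(y)\le\min(\mu(x),\mu(y)).
\]

\emph{A Dirichlet form with a barrier.} Put $L=\log(1/\rho)$. For $0\le t<L$, define
\[
\phi(t)=\int_0^t\frac{dv}{1-\rho e^v},\qquad\psi(t)=\int_0^t\frac{e^v\,dv}{1-\rho e^v}.
\]
Then $0\le\phi\le\psi$ and $\phi(t)=t+\rho\psi(t)$. Also $\psi(t)-\phi(t)\to\infty$ as $t\uparrow L$. For $a\ge b>0$ with $t=\log(a/b)\le L$, set
\[
\Theta(a,b)=\Theta(b,a)=\int_0^t\frac{a-be^v}{1-\rho e^v}\,dv.
\]
The integrand lies in $[0,a]$, so $\Theta$ is continuous up to $t=L$. For $t<L$ it is continuously differentiable, with $\partial_a\Theta=\phi(t)$ and $\partial_b\Theta=-\psi(t)$.

Consider the densities $f$ on $\Omega$ with $f(x)\le e^Lf(y)$ on all edges. By connectedness, they form a compact set of strictly positive functions. We claim that on this set
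\begin{equation}\label{F}
\mathcal F(f):=\sum_{\text{edges }\{x,y\}}\omega(x,y)\,\Theta(f(x),f(y))-\Ent(f)\ge0.
\end{equation}

\emph{A minimiser is interior.} Let $f$ minimise $\mathcal F$, and put $f_\varepsilon=(1-\varepsilon)f+\varepsilon$. On an edge where $f_\varepsilon$ takes the values $a\ge b$, with $t=\log(a/b)$, the $\varepsilon$-derivative of $\Theta$ is
\[
\frac{\phi(t)-\psi(t)-\Theta(a,b)}{1-\varepsilon}\le0.
\]
If $f$ has ratio $e^L$ on this edge, the derivative tends to $-\infty$ as $\varepsilon\downarrow0$. The derivative of $\Ent(f_\varepsilon)$ stays bounded, so this would contradict minimality. Hence $h=\log f$ satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
\sum_jq_j(x)\,\chi\big(h(x)-h(x^j)\big)=h(x)+\text{const},\qquad x\in\Omega.
\end{equation}
Here $\chi(t)=\phi(t)$ and $\chi(-t)=-\psi(t)$ for $t\ge0$, and terms with $q_j(x)=0$ are omitted. Note that $\chi$ is increasing.

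\emph{A minimiser is constant.} Let $\ell_k<L$ be the largest increment of $h$ along a $k$-edge, with $\ell_k=0$ if there is no such edge. Take a $k$-edge with $h(x)-h(y)=\ell_k$, and subtract \eqref{EL} at $y$ from \eqref{EL} at $x$. The terms with $j=k$ contribute
\[
q_k(x)\phi(\ell_k)+q_k(y)\psi(\ell_k)\ge\phi(\ell_k).
\]
Let $j\ne k$. If both $x^j$ and $y^j$ lie in $\Omega$, then $h(x^j)-h(y^j)\le\ell_k$, that is, $h(x)-h(x^j)\ge h(y)-h(y^j)$. If not, then $\min(q_j(x),q_j(y))=0$. In both cases the terms with index $j$ contribute at least
\[
-|q_j(x)-q_j(y)|\,\psi(\ell_j)\ge-a_{jk}\psi(\ell_j).
\]
We conclude that $\ell_k\ge\phi(\ell_k)-\sum_ja_{jk}\psi(\ell_j)$. Equivalently,
\[
\rho\,\psi(\ell_k)\le\sum_ja_{jk}\psi(\ell_j),
\]
and this also holds if there is no $k$-edge. So the non-negative vector $z=(\psi(\ell_k))_k$ satisfies $z\le\rho^{-m}(A^t)^mz$ for all $m$. As $\rho>r(A)$, this forces $z=0$. Thus $f=1$, which proves \eqref{F}.

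\emph{Conclusion.} Let $0\le v\le t<1-\rho$. Using $e^s-1\le s/(1-s)$ for $0\le s<1$, we find
\[
\frac{e^t-e^v}{1-\rho e^v}=\frac{e^{t-v}-1}{e^{-v}-\rho}\le\frac{t-v}{(1-t+v)(1-\rho-v)}\le\frac{t-v}{1-\rho-t}.
\]
Integrating over $v$ gives
\[
\Theta(a,b)\le\min(a,b)\,\frac{t^2}{2(1-\rho-t)},\qquad t=|\log(a/b)|.
\]
Since $\ell<1-\rho\le L$, we may apply \eqref{F} to $e^g/\E e^g$. Every $j$-edge has an endpoint $x$ at which $u_j(x)$ bounds the absolute increment of $g$ along the edge. Charge the edge to this endpoint, and use $\omega(x,y)\le\mu(x)$. By homogeneity, this yields
\[
\Ent(e^g)\le\sum_j\E\Big[e^g\frac{u_j^2}{2(1-\rho-u_j)}\Big].
\]
Now let $\rho\downarrow r(A)$.
\end{proof}

\subsection{The general case}
For a positive function $f$, define $s_k(f)\ge0$ by
\[
s_k(f)^2=\E\Big[\frac{(D_kf)^2}{E_kf}\Big].
\]
The main step is to estimate how $s_k$ changes when another coordinate is resampled.

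\begin{lemma}\label{lemB}
Let $\log f$ be $\ell$-Lipschitz, and let $j\ne k$. Then
\begin{gather}
s_k(E_jf)\le s_k(f)+e^{6\ell}\gamma_{jk}s_j(f),\label{B1}\\
\frac d{d\varepsilon}\Big|_{\varepsilon=0}s_k(f-\varepsilon D_jf)^2\le2e^{13\ell/2}\gamma_{jk}\,s_j(f)s_k(f).\label{B2}
\end{gather}
\end{lemma}
\begin{proof}
Write $p=E_jf$, $q=E_kp$, $s=s_k(f)$ and $\sigma=s_k(p)$.

For \eqref{B1}, we may assume $\sigma>s$. Put $t=s/\sigma\in[0,1)$, $\eta=p/q-1$ and $W=E_k(\eta^2)$. Since $E_k\eta=0$, we have $\E[p\eta]=\E[pW]=\sigma^2$. The Cauchy--Schwarz inequality gives
\[
\E[f\eta]=\E[\eta D_kf]\le s\sqrt{\E[fW]}\le\frac t2\big(\sigma^2+\E[fW]\big)=s\sigma+\frac t2\E[WD_jf].
\]
Let $F=\frac t2W-\eta$. As $\sigma^2=\E[f\eta]-\E[\eta D_jf]$, we obtain
\[
\sigma(\sigma-s)\le\E[FD_jf]=\E[D_jF\cdot D_jf]\le s_j(f)\sqrt{\E[p(D_jF)^2]}.
\]
With $M=e^{2\ell}$, it therefore suffices to prove
\begin{equation}\label{key}
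\E[p(D_jF)^2]\le M^6\gamma_{jk}^2\,\E[(D_kp)^2/q].
\end{equation}

We prove \eqref{key} conditionally on the coordinates other than $j$ and $k$, treating $t$ as a constant. For almost every conditioning, we are in the situation of Lemma \ref{lemTwo}. Multiplying $f$ by a constant leaves $F$ unchanged, so we may assume $1\le f\le M$. Then $1\le p,q\le M$. The function $p$ depends only on $x_k$, while $q$ and $y:=E_k[(p-1)^2]$ depend only on $x_j$. We have
\[
F=\frac t2\cdot\frac{y-(q-1)^2}{q^2}-\frac pq+1,
\]
and $(q,y)$ lies in the convex set $\{q\ge1,\ 0\le y\le(M-1)(q-1)\}$. Regard $F$ as a function of $(q,y)$ on this set, with $p$ fixed. Then
\[
|\partial_yF|\le\frac12,\qquad|\partial_qF|=\Big|\frac p{q^2}-t\,\frac{q-1+y}{q^3}\Big|\le M,
\]
because both terms inside the last absolute value lie in $[0,M]$.

Recall that $2\|D_jF\|^2$ is the mean square change of $F$ when $x_j$ is resampled, and likewise for any function and coordinate. Using this twice, together with Lemma \ref{lemTwo}, we get
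\begin{align*}
\|D_jF\|&\le M\|D_jq\|+\tfrac12\|D_jy\|\\
&\le\gamma_{jk}\Big(M\|D_kp\|+\tfrac12\big\|D_k[(p-1)^2]\big\|\Big)\le\gamma_{jk}(2M-1)\|D_kp\|.
\end{align*}
Since $2M-1\le M^2$ and $p,q\le M$, this proves \eqref{key}, and hence \eqref{B1}.

For \eqref{B2}, put $\zeta=D_kf/E_kf$. The derivative of $s_k^2$ at $f$ in a direction $h$ is $\E[h(2\zeta-E_k(\zeta^2))]$. For $h=f$ this equals $s^2$. Let $\tau^2=\E[q\zeta^2]$. Then $\tau^2\le e^\ell s^2$, because $p\le e^\ell f$. Also $\E[p\zeta]=\E[\zeta D_kp]\le\sigma\tau$. So the derivative in the direction $p-f=-D_jf$ is at most
\[
2\sigma\tau-\tau^2-s^2=2(\sigma-s)\tau-(\tau-s)^2\le2e^{\ell/2}s\,(\sigma-s)_+.
\]
Now apply \eqref{B1}.
\end{proof}

\begin{proof}[Proof of \eqref{LSG}]
The assumption on $\ell$ gives $e^{-13\ell/2}-r(A)\ge\kappa-13\ell/2>0$. By \eqref{Gamma}, the matrix $\Gamma'=e^{13\ell/2}\Gamma$ has norm less than one. So $R=(I-\Gamma')^{-1}$ is symmetric and has non-negative entries.

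Choose $\rho\in(r(A),e^{-\ell})$ and weights as in \eqref{weights}. Let $f=e^g$ and $f_t=P_tf$, so that $\partial_tf_t=-\sum_jw_jD_jf_t$. By Lemma \ref{lemP}, $\log f_t$ is $\ell$-Lipschitz for all $t$, and $\Ent(f_t)\to0$.

Write $s_k=s_k(f_t)$. This is the $L^2$ norm of a smooth curve, so it is locally Lipschitz in $t$. The derivative of $s_k^2$ in the direction $-D_kf_t$ is $-2s_k^2$, and \eqref{B2} covers the other directions. Hence, for almost every $t$,
\[
\dot s_k\le-w_ks_k+\sum_j\Gamma'_{kj}w_js_j.
\]
(At a time $t>0$ where $s_k=0$ and $\dot s_k$ exists, $\dot s_k=0$, so the inequality holds there too.) In vector form, $\dot s\le-(I-\Gamma')\operatorname{diag}(w)s$ entrywise. The vector $Rs$ is non-negative, and therefore
\[
\frac d{dt}\langle s,Rs\rangle=2\langle Rs,\dot s\rangle\le-2\sum_jw_js_j^2.
\]
On the other hand, $(a-1)\log a\le e^\ell(a-1)^2$ for $a\ge e^{-\ell}$. Thus
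\[
-\frac d{dt}\Ent(f_t)=\sum_jw_j\,\E\Big[D_jf_t\,\log\frac{f_t}{E_jf_t}\Big]\le e^\ell\sum_jw_js_j^2.
\]
Integrating both inequalities over $t\ge0$ eliminates the weights:
\[
\Ent(f)\le\frac{e^\ell}2\langle s(f),Rs(f)\rangle\le\frac{e^\ell}{2(1-e^{13\ell/2}r(A))}\sum_js_j(f)^2.
\]

On each $j$-fibre, either the infimum or the supremum $m$ of $f$ satisfies $|f-m|\le(e^{u_j}-1)f\le e^\ell u_jf$. Also $f\le e^\ell E_jf$. Consequently,
\[
E_j[(D_jf)^2]\le E_j[(f-m)^2]\le e^{3\ell}\,E_jf\cdot E_j[fu_j^2],
\]
and so $s_j(f)^2\le e^{3\ell}\E[fu_j^2]$. Finally,
\[
e^{-4\ell}\big(1-e^{13\ell/2}r(A)\big)\ge e^{-13\ell/2}-r(A)\ge\kappa-13\ell/2.\qedhere
\]
\end{proof}

\subsection{Self-bounding functions and the convex distance inequality}
\begin{proof}[Proof of Corollary \ref{corSB}]
Let $H(\theta)=\log\E e^{\theta(g-\E g)}$. The function $\theta g$ has the one-sided gradient $|\theta|\alpha$. For $0<|\theta|<2\kappa/\beta$, Theorem \ref{thmLS} gives
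\[
\Big(\frac{H(\theta)}\theta\Big)'=\frac{\Ent(e^{\theta g})}{\theta^2\,\E e^{\theta g}}\le\frac{aH'(\theta)+v}{2\kappa-\beta|\theta|}.
\]
Integrate between $0$ and $\theta$, bounding the denominator below by its value at $\theta$. On the negative half-line, use $H'\le0$. For $\theta>0$ such that the denominators below are positive, this yields
\[
H(\theta)\le\frac{v\theta^2}{2\kappa-(a+\beta)\theta},\qquad H(-\theta)\le\frac{v\theta^2}{2\kappa-\beta\theta}.
\]
If $v=0$, then $g(X)$ is almost surely constant. Otherwise, apply Markov's inequality with $\theta=2\kappa t/(2v+(a+\beta)t)$ and $\theta=2\kappa t/(2v+\beta t)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCD}]
We apply Lemma \ref{lemHJ}. In each setting, \eqref{hyp} follows from Theorem \ref{thmLS}.

In setting (B), take $B=1/\kappa$ and $\lambda=\kappa$.

In setting (C), take $B(\ell)=(2-\ell)/(2\kappa-\ell)$ and $\lambda=\kappa/(1+\|A\|_1/6)$. For $s\in[0,1]$ and $\ell=s\lambda/2\le s\kappa/2$,
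\[
\kappa B(\ell)=1+\frac{\|A\|_1\,\ell}{2\kappa-\ell}\le1+\frac{\|A\|_1\,s}3.
\]
Hence $\int_0^1B(s\lambda/2)\,ds\le1/\lambda$.

In setting (G), take $B(\ell)=2/(2\kappa-13\ell)$ and $\lambda=2\kappa/7$. Then $\lambda/2<2\kappa/13$, and
\[
\int_0^1B(s\lambda/2)\,ds=\frac{14\log14}{13\kappa}<\frac3\kappa<\frac1\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propOpt}]
Fix $p\in(0,1)$. If $\rho>0$, let $m=(n-1)(1-\rho)/\rho$, and let $Z$ have the beta distribution with parameters $mp$ and $m(1-p)$. If $\rho=0$, let $Z=p$. Given $Z$, let $X_1,\dots,X_n$ be independent Bernoulli variables with mean $Z$. Then
\[
\mu_i(\{1\}|x_{-i})=(1-\rho)p+\frac\rho{n-1}\sum_{j\ne i}x_j.
\]
So we may take $a_{ij}=\rho/(n-1)$ for $i\ne j$, and then $r(A)=\|A\|_1=\|A\|_\infty=\rho$.

Let $N(x)=\sum_ix_i$. As $n\to\infty$, $\sqrt n(Z-p)$ converges to a centred normal law with variance $p(1-p)\rho/(1-\rho)$. By the central limit theorem given $Z$, the variable $(N(X)-np)/\sqrt n$ converges to a centred normal law with variance $\sigma^2=p(1-p)/(1-\rho)$.

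Fix $t>0$. Put $m_\pm=np\pm t\sigma\sqrt n$ and $S=\{N\le m_-\}$. For large $n$ and $N(x)\ge m_+$, the weights $\alpha=x/\sqrt{N(x)}$ give
\[
d_T(x,S)\ge\frac{N(x)-m_-}{\sqrt{N(x)}}\ge\frac{m_+-m_-}{\sqrt{m_+}}\longrightarrow\frac{2t\sigma}{\sqrt p}.
\]
We may assume $c>0$. With $\xi$ a standard normal variable, \eqref{CD} then implies
\[
\PP(\xi\ge t)^2\,e^{4ct^2\sigma^2/p}\le1.
\]
Letting $t\to\infty$ gives $4c(1-p)\le1-\rho$. Now let $p\to0$.
\end{proof}

\end{document}
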